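\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblems}[theorem]{Open Problems}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\hC}{\widehat C}
\newcommand{\hT}{\widehat T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\lk}{lk}

\title{Curve graphs and Artin groups of FC type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Artin group acts on its clique-cube complex. We show that coning off the fixed sets of the non-trivial elements turns this complex into a hyperbolic graph, with a constant independent of the group, and that the action on this graph is acylindrical. For Artin groups of FC type which are not of spherical type, this proves Morris-Wright's conjecture that the complex of parabolic subgroups is hyperbolic. In this case the complex, when connected, carries the largest acylindrical action of the group, and its loxodromic elements are exactly the Morse elements.
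\end{abstract}

\maketitle

\section{Motivation}

An essential simple closed curve in a punctured disk determines a subgroup of the braid group, namely the group of braids supported inside the curve. The subgroups which arise in this way are the proper irreducible parabolic subgroups, and two curves are disjoint exactly when their subgroups are nested or commute. Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest~\cite{CGGW} used this dictionary to define an analogue of the curve complex for every Artin group of spherical type.

Morris-Wright~\cite{MW} extended the construction to Artin groups $A$ of FC type. The vertices of her \emph{complex of parabolic subgroups} $\CP(A)$ are the proper irreducible parabolic subgroups of spherical type. She determined when this complex is connected, proved that it has infinite diameter when the defining graph of $A$ is not a join, and conjectured that it is hyperbolic.

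There is good evidence for the conjecture. For braid groups it is the theorem of Masur and Minsky~\cite{MM}, and Calvez and Cisneros de la Cruz~\cite{CC} deduced the analogous statement in types $B$, $\widetilde A$ and $\widetilde C$. For a right-angled Artin group one recovers the extension graph, which Kim and Koberda showed to be a quasi-tree with an acylindrical action~\cite{KK1,KK2}. Closest to the present paper is the work of Martin and Przytycki~\cite{MP} on two-dimensional Artin groups of hyperbolic type. They cone off the fixed trees of the generators in the Deligne complex, and obtain an acylindrical action on a CAT($-1$) space.

In higher dimensions, a natural approach goes as follows. The Deligne complex of a group of FC type is a CAT(0) cube complex~\cite{CD}, and $\CP(A)$ is obtained from it, up to quasi-isometry, by coning off certain convex subcomplexes. By a criterion of Genevois~\cite[Theorem 4.1]{Gen}, such a cone-off is hyperbolic provided that thick flat rectangles become uniformly bounded. So where do flat rectangles come from? In a right-angled Artin group, crossing hyperplanes correspond to commuting generators, and rectangles come from direct products. In general, however, crossing hyperplanes correspond to generators which satisfy a braid relation of arbitrary length. Moreover the complex is locally infinite, so one cannot extract commuting elements from a large rectangle by the pigeonhole principle.

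We shall supply the missing commuting elements by enlarging the group. In a suitable bigger Artin group, the two families of hyperplanes of a rectangle are represented by two families of conjugates of generators which commute with each other. The recent theorem that intersections of parabolic subgroups are parabolic~\cite{OAI} then places these families in the two factors of a reducible parabolic subgroup, and this information descends to~$A$.

The argument makes no use of the FC condition. It applies to the clique-cube complex $C$ of any Artin group, which in FC type is the Deligne complex. Let $\hC$ be the graph obtained by joining two vertices of $C$ when they lie in a common cube or are fixed by a common non-trivial element. We prove the following.

\medskip
\noindent{\bf Theorem } {\sl (A) For every Artin group $A$, the graph $\hC$ is $212$-hyperbolic, and the action of $A$ on it is acylindrical. The graph embeds quasi-isometrically in a finite product of quasi-trees. It is unbounded if and only if $A$ is irreducible and has a label equal to $\infty$.}

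{\sl (B) Suppose that $A$ is of FC type but not of spherical type, and that its defining graph is connected. Then $\CP(A)$ is quasi-isometric to $\hC$, and hence hyperbolic. The action on $\CP(A)$ is the largest acylindrical action of $A$. A non-trivial element is loxodromic if and only if it is Morse, if and only if none of its non-trivial powers lies in a subgroup isomorphic to $\Z^2$.}
\medskip

The connectedness hypothesis in (B) is needed for $\CP(A)$ to be connected. Our method says nothing about groups of spherical type, for which $\hC$ is bounded; that case is the earlier conjecture of~\cite{CGGW}. We also point out that irreducible Artin groups with a label $\infty$ are already known to be acylindrically hyperbolic~\cite{KO}; see also \cite{CMMW,OAI}. What is new here is the geometry of the specific graphs $\hC$ and $\CP(A)$. For related results on Coxeter groups, see~\cite{CCT}.

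Part (A) is proved in Section~\ref{S:Main}, which starts with the algebraic statement about rectangles and then treats hyperbolicity and acylindricity. Part (B) is the subject of Section~\ref{S:FC}.

\section{The main result}\label{S:Main}

In this section $A$ is an arbitrary Artin group on a finite non-empty set $S$, with labels $m_{st}\in\{2,3,\dots,\infty\}$, and $n=|S|$. The geometric arguments all depend on one fact about cosets of standard parabolic subgroups, which we establish first.

\subsection{Intersecting cosets}

For $X\subseteq S$, let $A_X$ be the subgroup generated by $X$. The conjugates of the subgroups $A_X$ are the \emph{parabolic subgroups}. We write
$$X^\perp=\{t\in S\setminus X \mid m_{tx}=2 \text{ for all } x\in X\},$$
and call $X$ and $Y$ \emph{orthogonal} if $Y\subseteq X^\perp$. The \emph{Coxeter diagram} has vertex set $S$ and an edge $st$ whenever $3\leqslant m_{st}\leqslant\infty$. The \emph{components} of a subset $X$ are those of the subdiagram it spans, and $A_X$ is \emph{irreducible} if there is exactly one. The \emph{defining graph} has vertex set $S$ and an edge $st$ whenever $m_{st}<\infty$.

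We rely on three known results.

\begin{theorem}\label{T:Known}
The following hold in every finitely generated Artin group.
\begin{itemize}
\item[(i)] {\rm (van der Lek~\cite{vdL})} The group $A_X$ is the Artin group on $X$, and $A_X\cap A_Y=A_{X\cap Y}$.
\item[(ii)] {\rm (Blufstein--Paris~\cite[Theorem 1.1]{BP})} Every parabolic subgroup contained in $A_X$ has the form $kA_Zk^{-1}$ with $Z\subseteq X$ and $k\in A_X$.
\item[(iii)] {\rm (OpenAI~\cite[Section 1]{OAI})} The intersection of any family of parabolic subgroups is parabolic.
\end{itemize}
\end{theorem}

The \emph{rank} of $gA_Xg^{-1}$ is $|X|$. It can be read off from the image of this subgroup in the Coxeter group $W$, because conjugate standard parabolic subgroups of $W$ have equally many standard generators. We record two consequences of (ii).
\begin{itemize}
\item[(a)] If $P\subsetneq Q$ are parabolic subgroups, then $P$ has smaller rank than $Q$.
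\item[(b)] If a conjugate $r$ of a standard generator lies in $A_X$, then $r=ksk^{-1}$ for some $s\in X$ and $k\in A_X$.
\end{itemize}
For (b), apply (ii) to $\langle r\rangle$, and use the length homomorphism $A\to\Z$ to rule out $r=ks^{-1}k^{-1}$.

\begin{lemma}\label{L:Perp}
Let $X\subseteq S$ have exactly one component, and let $q\in A$ commute with all elements of $X$. If $q\in A_{S\setminus\{x\}}$ for some $x\in X$, then $q\in A_{X^\perp}$.
\end{lemma}

\begin{proof}
For $x\in S$, consider the parabolic subgroup
$$P=A_{S\setminus\{x\}}\cap xA_{S\setminus\{x\}}x^{-1}.$$
It contains $A_{x^\perp}$. Its image in $W$ is contained in $W_{S\setminus\{x\}}\cap xW_{S\setminus\{x\}}x$, which equals $W_{x^\perp}$ by Kilmoyer's formula~\cite[Lemma 2.25]{AB}. Thus $P$ and $A_{x^\perp}$ have the same rank, and $P=A_{x^\perp}$ by (a).

Now let $X_0$ be the set of $x\in X$ such that $q\in A_{S\setminus\{x\}}$. If $x\in X_0$, then $q=xqx^{-1}$ belongs to $A_{x^\perp}$ by the previous paragraph. So $X_0$ contains all neighbours of $x$ in the Coxeter diagram of $X$. Since $X_0$ is non-empty, it equals $X$. Therefore $q$ lies in $\bigcap_{x\in X}A_{x^\perp}=A_{X^\perp}$.
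\end{proof}

By a \emph{standard coset} we mean a subset $hA_I$ of $A$, with $h\in A$ and $I\subseteq S$.

\begin{proposition}\label{P:Cosets}
Let $\cH$ and $\cV$ be non-empty families of standard cosets, such that every member of $\cH$ meets every member of $\cV$. Then there exist $g\in A$ and orthogonal, possibly empty, subsets $X,Y\subseteq S$ such that every member of $\cH$ meets $gA_X$, and every member of $\cV$ meets $gA_Y$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be obtained from $S$ by adding two generators $u_I$ and $v_I$ for each subset $I\subseteq S$. We declare that $u_I$ and $v_I$ commute with the elements of $I$, and that every $u_I$ commutes with every $v_J$. All other new labels are $\infty$. Let $B$ be the resulting Artin group. It contains $A$, and killing the new generators gives a retraction $\rho\colon B\to A$. In this proof the symbol $\perp$ refers to $\Sigma$.

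For each new generator $w$, the exponent sum of $w$ defines a homomorphism $\varepsilon_w\colon B\to\Z$. We claim that the centralizer of $w$ is
\begin{equation}\label{E:Centralizer}
Z_B(w)=\langle w\rangle\times B_{w^\perp}.
\end{equation}
Indeed, $B$ is the amalgam of $B_{\Sigma\setminus\{w\}}$ and $\langle w\rangle\times B_{w^\perp}$ over $B_{w^\perp}$. Since $\varepsilon_w$ vanishes on the edge stabilizers, $w$ fixes exactly one vertex of the Bass--Serre tree, and its centralizer must fix that vertex as well.

To $H=hA_I\in\cH$ and $V=h'A_J\in\cV$ we associate
$$u_H=hu_Ih^{-1},\qquad v_V=h'v_Jh'^{-1},\qquad L_V=h'B_{v_J^\perp}h'^{-1}.$$
These do not depend on the representatives $h$ and $h'$. The element $v_V$ centralizes $L_V$. Choosing $h=h'\in H\cap V$, we see that $u_H\in L_V$. By Theorem~\ref{T:Known}(iii), applied in $B$, we can write
$$\bigcap_{V\in\cV}L_V=cB_Zc^{-1}\qquad\text{with } c\in B,\ Z\subseteq\Sigma.$$
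This subgroup contains every $u_H$ and is centralized by every $v_V$. Let $X'$ be the union of those components of $Z$ which contain one of the generators $u_I$, and let $Y'=X'^\perp$.

Take $H=hA_I\in\cH$. By (b), the element $c^{-1}u_Hc$ is conjugate within $B_Z$ to a member of $Z$. Applying $\varepsilon_{u_I}$ shows that this member is $u_I$, so $u_I\in X'$. As $B_Z=B_{X'}\times B_{Z\setminus X'}$, we obtain
\begin{equation}\label{E:u}
c^{-1}u_Hc=ku_Ik^{-1}\qquad\text{for some } k\in B_{X'}.
\end{equation}

Next take $V=h'A_J\in\cV$ and put $q=c^{-1}v_Vc$. This element centralizes $B_{X'}$. Each component $X''$ of $X'$ contains some $u_I$. Since $\varepsilon_{u_I}(q)=0$, equation~\eqref{E:Centralizer} gives $q\in B_{\Sigma\setminus\{u_I\}}$, and Lemma~\ref{L:Perp} then gives $q\in B_{X''^\perp}$. Intersecting over the components, we find $q\in B_{Y'}$. Using (b) and $\varepsilon_{v_J}$ as before,
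\begin{equation}\label{E:v}
c^{-1}v_Vc=k'v_Jk'^{-1}\qquad\text{for some } k'\in B_{Y'}.
\end{equation}

Finally set $g=\rho(c)$, $X=X'\cap S$ and $Y=Y'\cap S$. The sets $X$ and $Y$ are orthogonal. Equation~\eqref{E:u} says that $h^{-1}ck$ centralizes $u_I$, and by \eqref{E:Centralizer} the retraction $\rho$ maps $Z_B(u_I)$ to $A_I$. Hence $g\rho(k)$ belongs to $hA_I\cap gA_X$. In the same way, \eqref{E:v} shows that $g\rho(k')$ belongs to $h'A_J\cap gA_Y$.
\end{proof}

\begin{remark}
Two ingredients of this proof have precedents. A standard parabolic subgroup is also encoded by an extra generator in~\cite{OAI}, with different labels. Huang~\cite{Huang} studies $4$-cycles of cosets by means of commuting elements and parabolic closures, and proves his labeled four-cycle condition for spherical type and for several other classes.

Proposition~\ref{P:Cosets} gives that condition for every irreducible Artin group. Indeed, let $H_1,V_1,H_2,V_2$ be cosets of subgroups $A_{S\setminus\{s\}}$, with omitted generators $s_1,t_1,s_2,t_2$. Suppose that each $H_i$ meets each $V_j$, while $H_1\cap H_2=V_1\cap V_2=\emptyset$. Then $s_i\in X$, since otherwise $H_i$ would contain $gA_X$; similarly $t_j\in Y$. Any path from $s_1$ to $t_1$ in the Coxeter diagram therefore contains some $t\notin X\cup Y$, and $gA_{S\setminus\{t\}}$ meets all four cosets.
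\end{remark}

\subsection{The coned-off clique-cube complex}

A subset $U\subseteq S$ is \emph{complete} if all labels between its elements are finite; the empty set is allowed. The \emph{clique-cube complex} $C$ has as its vertices the cosets $gA_U$ with $U$ complete. Its cubes are the intervals $[gA_U,gA_{U'}]$ for the inclusion order. We identify $g\in A$ with the vertex $gA_\emptyset$. The complex $C$ is CAT(0) for every Artin group~\cite{GP,CMW}.

We use freely the basic theory of CAT(0) cube complexes and their median $1$-skeleta; see for instance \cite{Chepoi,Gen}. Geodesics and convexity refer to the $1$-skeleton. We write $\Sep(x,y)$ for the set of hyperplanes separating two vertices $x$ and $y$, and $I(x,y)$ for the set of vertices on geodesics between them. Two hyperplanes cross if and only if all four intersections of their halfspaces are non-empty. Two vertices lie in a common cube if and only if the hyperplanes separating them cross pairwise.

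The \emph{gate} of $x$ in a non-empty convex set $Z$ is the vertex of $Z$ closest to $x$. It is separated from $x$ exactly by the hyperplanes which separate $x$ from $Z$. The gates of $x$ and $y$ are separated exactly by the members of $\Sep(x,y)$ which cut $Z$. The gate of $x$ in $I(a,b)$ is the median $\mu(a,b,x)$.

Here is the description of the hyperplanes of $C$. The edge from $gA_U$ to $gA_{U\cup\{s\}}$ is said to have \emph{type} $s$. Let $\lk(s)$ be the set of $t\neq s$ with $m_{st}<\infty$. The type $s$ and the coset $gA_{\lk(s)}$ are the same for opposite edges of a square. Conversely, the edge above is dual to the same hyperplane as the edge from $g$ to $gA_{\{s\}}$, and this hyperplane does not change if we replace $g$ by $gt^{\pm1}$ with $t\in\lk(s)$. So the hyperplanes $H$ of type $s$ correspond bijectively to the cosets of $A_{\lk(s)}$, and we write $[H]$ for the coset of $H$. This correspondence has the following properties.
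\begin{itemize}
\item Every $g\in[H]$ is an endpoint of an edge dual to $H$.
\item If $H$ and $K$ cross, then they have different types, and $[H]$ meets $[K]$.
\item The stabilizer of $H$ is a conjugate of $A_{\lk(s)}$, and it preserves both halfspaces of $H$.
\end{itemize}

For $X\subseteq S$, let $C_X$ be the subcomplex spanned by the cosets contained in $A_X$.

\begin{lemma}\label{L:Convex}
The subcomplexes $C_X$ are convex, and so is the set of vertices fixed by any $g\in A$.
\end{lemma}

\begin{proof}
The subcomplex $C_X$ is connected. If it contains two consecutive edges of a square $[hA_U,hA_{U\cup\{s,t\}}]$, then $h\in A_X$ and $U\cup\{s,t\}\subseteq X$, so it contains the square. In a median graph these two properties imply convexity.

If $g$ fixes $x$ and $y$, then it permutes $\Sep(x,y)$ and preserves types. The members of $\Sep(x,y)$ of a given type are pairwise disjoint, so they are linearly ordered from $x$ to $y$. Thus $g$ preserves each of them, and fixes every vertex of $I(x,y)$.
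\end{proof}

\begin{definition}
The \emph{coned-off clique-cube complex} $\hC$ is the graph with the same vertices as $C$, in which two distinct vertices are adjacent if
\begin{enumerate}
\item they lie in a common cube of $C$, or
\item some non-trivial element of $A$ fixes both.
\end{enumerate}
We denote its metric by $d$. The group $A$ acts on $\hC$ by isometries.
\end{definition}

By Theorem~\ref{T:Known}(iii), the element in (2) can always be chosen to be a conjugate of a standard generator. Thus $\hC$ is the cubical counterpart of the coned-off Deligne complex of~\cite{MP}. By Lemma~\ref{L:Convex}, if $d(x,y)\leqslant1$ then $I(x,y)$ has $d$-diameter at most $1$.

\begin{example}\label{E:Bounded}
(1) If $S$ is complete, then every vertex shares a cube with the vertex $A_S$, so $\hC$ has diameter at most $2$.

(2) If $X$ and $Y$ are orthogonal and non-empty, then $C_{X\cup Y}$ has $d$-diameter at most $4$. Indeed, take two vertices $abA_U$ and $a'b'A_{U'}$, with $a,a'\in A_X$ and $b,b'\in A_Y$. Choose $t\in Y$, inside $U$ if possible, and $s\in X$, inside $U'$ if possible. Then $U\cup\{t\}$ and $U'\cup\{s\}$ are complete. In the sequence
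$$abA_U,\quad abA_{\{t\}},\quad a'bA_{\{s,t\}},\quad a'b'A_{\{s\}},\quad a'b'A_{U'}$$
the first and the last step stay within a cube. The endpoints of the second step are fixed by $btb^{-1}$, and those of the third by $a'sa'^{-1}$.
\end{example}

We call a family of hyperplanes \emph{concurrent} if their cosets have an element in common. The empty family is concurrent, whereas two distinct hyperplanes of the same type never are.

\begin{proposition}\label{P:Rectangles}
Let $x$ and $y$ be vertices of $C$.
\begin{itemize}
\item[(i)] If $\Sep(x,y)$ is concurrent, then $d(x,y)\leqslant2$.
\item[(ii)] If there is a non-concurrent family of hyperplanes, each of which crosses all members of $\Sep(x,y)$, then $d(x,y)\leqslant6$.
\end{itemize}
\end{proposition}

\begin{proof}
Say that a hyperplane \emph{touches} a set $Z$ if one of its dual edges has an endpoint in $Z$. We first observe that if two distinct hyperplanes separate a vertex $x$ from $Z$ and touch $Z$, then they cross. Indeed, the four intersections of halfspaces contain, respectively, the vertex $x$, the set $Z$, and the other endpoints of the two dual edges.

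(i) Let $g$ lie in all the cosets, and let $z=\mu(x,y,g)$. The members of $\Sep(x,z)$ separate $x$ from $g$ and touch $\{g\}$. They therefore cross pairwise, and $x$ and $z$ lie in a common cube. The same holds for $y$ and $z$.

(ii) By (i), we may assume that $\cH=\Sep(x,y)$ is not concurrent. Let $\cV$ be the family of \emph{all} hyperplanes which cross every member of $\cH$. By hypothesis, it is not concurrent either. Apply Proposition~\ref{P:Cosets} to the cosets of these two families, obtaining $g$, $X$ and $Y$. Since neither family is concurrent, $X$ and $Y$ are non-empty. Hence the convex subcomplex $Z=gC_{X\cup Y}$ has $d$-diameter at most $4$, and every member of $\cH\cup\cV$ touches it.

Let $K$ be a hyperplane separating $x$ from $Z$. We claim that $K\in\cH\cup\cV$. If $K\notin\cH$, then $K$ separates all of $I(x,y)$ from $Z$. Each $H\in\cH$ has a dual edge in $I(x,y)$ and also touches $Z$, so it crosses $K$. Thus $K\in\cV$.

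It follows that all hyperplanes separating $x$ from $Z$ touch $Z$. By our observation they cross pairwise, so $x$ lies in a common cube with its gate in $Z$. The same is true of $y$, and $d(x,y)\leqslant1+4+1$.
\end{proof}

We can now prove hyperbolicity. Following~\cite{Bow14}, we call a graph \emph{$k$-hyperbolic} if for each geodesic triangle there is a point within distance $k$ of all three sides.

\begin{theorem}\label{T:Hyperbolic}
For every Artin group, the graph $\hC$ is $212$-hyperbolic. For any vertices $x$ and $y$, the set $I(x,y)$ is at Hausdorff distance at most $137$ from every geodesic of $\hC$ between $x$ and $y$.
\end{theorem}

\begin{proof}
As in Genevois' proof of his criterion~\cite{Gen}, we use the following result of Bowditch~\cite[Proposition 3.1]{Bow14}.

\begin{proposition}\label{P:Bowditch}
Let $h\geqslant0$. Suppose that to every pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $L(x,y)$ containing them, in such a way that
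\begin{itemize}
\item $L(x,y)$ has diameter at most $h$ whenever $x$ and $y$ are equal or adjacent;
\item $L(x,y)$ lies in the $h$-neighbourhood of $L(x,z)\cup L(z,y)$, for all $x,y,z$.
\end{itemize}
Let $m>0$ satisfy $2h(6+\log_2(m+2))\leqslant m$. Then the graph is $k$-hyperbolic for every $k\geqslant(3m-10h)/2$, and $L(x,y)$ is at Hausdorff distance at most $m-4h$ from every geodesic between $x$ and $y$.
\end{proposition}

We take $L(x,y)$ to be the subgraph of $\hC$ spanned by $I(x,y)$, with $h=6$ and $m=161$. The first condition has already been checked.

For the second, let $p\in I(x,y)$ and consider
$$p_1=\mu(x,z,p)\in I(x,z),\qquad p_2=\mu(y,z,p)\in I(z,y).$$
No hyperplane separates $p$ from both $x$ and $y$. So the members of $\Sep(p,p_1)$ separate $\{x,z\}$ from $\{p,y\}$, and the members of $\Sep(p,p_2)$ separate $\{y,z\}$ from $\{p,x\}$. Consequently each member of the first family crosses each member of the second. We now apply Proposition~\ref{P:Rectangles}. If $\Sep(p,p_2)$ is concurrent, then $d(p,p_2)\leqslant2$; if it is not, then $d(p,p_1)\leqslant6$.
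\end{proof}

\subsection{Quasi-trees and acylindricity}

Fix $s\in S$. The hyperplanes of type $s$ are pairwise disjoint, so they are the edges of a tree $T_s$ whose vertices are their complementary regions. Let $\pi_s$ be the equivariant map from the vertices of $C$ to those of $T_s$. The edges of the segment $[\pi_s(x),\pi_s(y)]$ are the members of $\Sep(x,y)$ of type $s$. The group $A$ acts on $T_s$ without inversions, and transitively on the edges. The pointwise stabilizer of a segment with at least one edge is a parabolic subgroup of rank at most $n-1$.

\begin{definition}
A segment of $T_s$ is \emph{free} if it has at least two edges and its pointwise stabilizer is trivial. The graph $\hT_s$ has the same vertices as $T_s$, and two distinct vertices $x,y$ are adjacent in it if $[x,y]$ is not free. We denote its metric by $d_s$.
\end{definition}

Subsegments of non-free segments are non-free. Hence, given a path from $x$ to $y$ in $\hT_s$, we may intersect the segments corresponding to its edges with $[x,y]$, and we obtain a cover of $[x,y]$ by non-free segments. This shows:
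\begin{itemize}
\item[$(*)$] For $x\neq y$, the distance $d_s(x,y)$ is the least number of pieces in a subdivision of $[x,y]$ into non-free segments.
\end{itemize}
In particular $d_s$ does not increase on passing to a subsegment. Also, each free subsegment of $[x,y]$ has a vertex of such a subdivision in its interior. Finally, some geodesic of $\hT_s$ from $x$ to $y$ has all its vertices on $[x,y]$, and every path from $x$ to $y$ passes within distance $1$ of each of these vertices. So $\hT_s$ is a quasi-tree, by Manning's bottleneck criterion~\cite{Man}.

For vertices $x,y$ of $C$, we abbreviate $d_s(\pi_s(x),\pi_s(y))$ to $d_s(x,y)$.

\begin{proposition}\label{P:Embedding}
For all vertices $x,y$ of $C$ we have
$$\max_{s\in S}d_s(x,y)\ \leqslant\ d(x,y)\ \leqslant\ 22\,n\Big(1+\sum_{s\in S}d_s(x,y)\Big).$$
Thus $\hC$ embeds quasi-isometrically and equivariantly in $\prod_s\hT_s$.
\end{proposition}

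\begin{proof}
A cube meets at most one hyperplane of type $s$, and $\pi_s$ is equivariant. This gives the first inequality. For the second we need two lemmas.

\begin{lemma}\label{L:Parallel}
If $d(a,b)\leqslant1$ and $\Sep(p,q)\subseteq\Sep(a,b)$, then $d(p,q)\leqslant6$.
\end{lemma}

\begin{proof}
Let $p'$ and $q'$ be the gates of $p$ and $q$ in $I(a,b)$. Then $d(p',q')\leqslant1$ and $\Sep(p',q')=\Sep(p,q)$. A hyperplane which separates one of $p,q$ from $I(a,b)$ is not in $\Sep(p,q)$, so $\Sep(p,p')=\Sep(q,q')$. The four vertices $p,q,p',q'$ show that each member of this family crosses each member of $\Sep(p,q)$. If the family is concurrent, Proposition~\ref{P:Rectangles}(i) gives $d(p,q)\leqslant2+1+2$. Otherwise Proposition~\ref{P:Rectangles}(ii) applies.
\end{proof}

\begin{lemma}\label{L:OneType}
Let $\gamma$ be a geodesic of $C$, and let $H_1,\dots,H_l$ be the hyperplanes of type $s$ which it crosses, in order. Suppose that $l\geqslant5$, and that some non-trivial element stabilizes all of them. Then the part of $\gamma$ after $H_2$ and before $H_{l-1}$ has $d$-diameter at most $18$.
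\end{lemma}

\begin{proof}
The common stabilizer is a non-trivial parabolic subgroup, so it contains a conjugate $r$ of a standard generator. This element fixes some vertex $w$ of $C$. Let $a$ be the gate of $w$ in the halfspace of $H_1$ containing the start of $\gamma$, and let $b$ be its gate in the halfspace of $H_l$ containing the end of $\gamma$. As $r$ preserves both halfspaces, it fixes $a$ and $b$. Hence $d(a,b)\leqslant1$.

Let $p$ and $q$ be vertices of the given part of $\gamma$, with $p$ coming first. Put $p'=\mu(p,q,a)$ and $q'=\mu(p,q,b)$. Then $\Sep(p',q')\subseteq\Sep(a,b)$, and $d(p',q')\leqslant6$ by Lemma~\ref{L:Parallel}.

A hyperplane $K\in\Sep(p,p')$ has $p$ and the start of $\gamma$ on one side, and $q$ and $a$ on the other. Each of $H_1$ and $H_2$ has $a$ and the start of $\gamma$ on one side, and $p$ and $q$ on the other. So $K$ crosses $H_1$ and $H_2$. These two hyperplanes are not concurrent, and Proposition~\ref{P:Rectangles}(ii) gives $d(p,p')\leqslant6$. Symmetrically, $d(q,q')\leqslant6$.
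\end{proof}

Now take a geodesic of $C$ from $x$ to $y$. By $(*)$, we can cut it into at most $1+\sum_sd_s(x,y)$ pieces, each of which has a non-free image in every tree $T_s$. Consider one piece. For each $s$, it either has at most four edges of type $s$, or Lemma~\ref{L:OneType} places all but four of them in a subpath of $d$-diameter at most $18$. The piece is thus a union of at most $n$ such subpaths and at most $4n$ edges, so its $d$-diameter is at most $22n$. Proposition~\ref{P:Embedding} follows.
\end{proof}

Recall that an isometric action is \emph{acylindrical} if for each $r$ there are $R$ and $N$ with the following property: given two points at distance at least $R$, at most $N$ group elements move both by at most $r$.

\begin{theorem}\label{T:Acyl}
The action of $A$ on $\hC$ is acylindrical. For an integer $r\geqslant0$, one can take $R=22n(1+n(2r+4))$ and $N=2n(r+1)$ on the vertex set.
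\end{theorem}

\begin{proof}
By Proposition~\ref{P:Embedding}, it suffices to prove the following statement about each $\hT_s$: if $d_s(x,y)\geqslant2r+4$, then at most $2n(r+1)$ elements $g$ satisfy $d_s(x,gx)\leqslant r$ and $d_s(y,gy)\leqslant r$.

Call a free segment \emph{minimal} if it has no proper free subsegment. We claim that a vertex $v$ lies in the interior of at most $n$ minimal free subsegments of $[x,y]$. Let $[a_1,b_1],\dots,[a_j,b_j]$ be such segments, oriented from $x$ to $y$. No two are nested, so we may assume that $a_1,\dots,a_j,v$ are distinct and occur in this order. The pointwise stabilizers $G_i$ of $[a_i,v]$ form an increasing sequence. If we had $G_i=G_{i+1}$, then $[a_{i+1},b_i]$ would have the same pointwise stabilizer as $[a_i,b_i]$. It would then be free, contrary to minimality. So the $G_i$ are parabolic subgroups of strictly increasing ranks between $0$ and $n-1$, which proves the claim.

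Along $[x,y]$, the function $d_s(x,\cdot)$ is non-decreasing, with steps of size at most $1$. Choose vertices $p$ and $q$ where it takes the values $r+1$ and $r+3$. The segment $[p,q]$ is free, so it contains a minimal free segment $\sigma$. All vertices of $\sigma$ are at $d_s$-distance greater than $r$ from both $x$ and $y$.

Let $g$ move $x$ and $y$ by at most $r$. By $(*)$, the segments $[x,g^{-1}x]$ and $[y,g^{-1}y]$ are disjoint from $\sigma$. Therefore $[g^{-1}x,g^{-1}y]$ traverses $\sigma$ in the same direction as $[x,y]$ does. In other words, $g$ maps $\sigma$ into $[x,y]$, preserving the direction. Since $\sigma$ is free, $g$ is determined by $g\sigma$.

The vertices of $g\sigma$ are within $d_s$-distance $2r+3$ of $x$. By $(*)$, the part of $[x,y]$ within this distance of $x$ can be subdivided into non-free segments using at most $2r+2$ interior vertices. The minimal free segment $g\sigma$ has one of these in its interior. By the claim, this leaves at most $n(2r+2)$ possibilities for $g\sigma$.
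\end{proof}

\begin{proposition}\label{P:Unbounded}
The graph $\hC$ is unbounded if and only if $A$ is irreducible and $S$ is not complete.
\end{proposition}

\begin{proof}
Both conditions are necessary, by Example~\ref{E:Bounded}. Suppose that they hold, and choose $s,t$ with $m_{st}=\infty$. Under these hypotheses, every proper parabolic subgroup intersects one of its conjugates trivially; see~\cite[Section 1]{OAI}, which builds on~\cite{CMMW}. Thus $T_s$ has two edges whose stabilizers intersect trivially.

Let $H$ be the hyperplane dual to the edge from $1$ to $A_{\{s\}}$, viewed as an edge of $T_s$. One of its endpoints is fixed by $s$ and the other by $t$, while neither element preserves $H$. Since $A$ is transitive on edges, every segment of $T_s$ can be prolonged so as to end with an oriented edge in any prescribed orbit. It follows that a free segment $\sigma$ exists, and that every segment can be prolonged to run through a further translate of $\sigma$. So there are segments containing arbitrarily many edge-disjoint free segments. By $(*)$ the graph $\hT_s$ is unbounded, and by Proposition~\ref{P:Embedding} so is $\hC$.
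\end{proof}

This finishes the proof of part (A) of the theorem.

\begin{openproblems}
\begin{enumerate}
\item The subgroups $A_U$ with $U$ complete have fixed points in $\hC$, even when they are not of spherical type. Suppose that their own curve graphs are hyperbolic. Can these be inserted into $\hC$ without destroying hyperbolicity?
\item Are the graphs $\hC$ of the parabolic subgroups part of a hierarchically hyperbolic structure on an Artin group of FC type?
\item How can the Gromov boundary of $\hC$ be described in terms of the ends of the trees $T_s$?
\item Are the stable translation lengths on $\hC$ rational?
\end{enumerate}
\end{openproblems}

\section{The special case of Artin groups of FC type}\label{S:FC}

A subset $U\subseteq S$ is \emph{spherical} if $W_U$ is finite, and $A$ is of \emph{FC type} if every complete subset is spherical. From now on we assume that $A$ is of FC type, that $S$ is not spherical, and that the defining graph is connected. Then $C$ is the cubical Deligne complex, and $A$ is torsion-free~\cite{CD}.

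\subsection{Quasi-isometry with the complex of parabolic subgroups}

We identify $\CP(A)$ with its $1$-skeleton. Its vertices are the conjugates of the irreducible subgroups $A_U$ with $U$ spherical. These are all proper, since $S$ is not spherical. Two distinct vertices are adjacent if one contains the other, or if they commute elementwise and intersect trivially~\cite[Section 4]{MW}. The group $A$ acts by conjugation.

For each vertex $P$ of $\CP(A)$, choose a vertex $\varphi(P)$ of $C$ fixed by $P$. Any two choices are equal or adjacent in $\hC$, so $\varphi$ is equivariant up to an error of $1$.

\begin{proposition}\label{P:QI}
The graph $\CP(A)$ is connected, and $\varphi\colon\CP(A)\to\hC$ is a quasi-isometry.
\end{proposition}

\begin{proof}
Every vertex of $C$ is equal or adjacent to a vertex fixed by a conjugate of a standard generator. So the image of $\varphi$ is $2$-dense.

Adjacent vertices $P$ and $Q$ of $\CP(A)$ fix a common vertex of $C$. This is clear if they are nested. If they commute, then $Q$ preserves the convex fixed set of $P$, and hence fixes the gate of $\varphi(Q)$ in this set. Thus $\varphi$ is $2$-Lipschitz.

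For the reverse estimate, we associate to each vertex $x=gA_U$ of $C$ a non-empty set $\Psi(x)$ of vertices of $\CP(A)$. If $U\neq\emptyset$, it consists of those $P$ which fix $x$. If $U=\emptyset$, it consists of the groups $g\langle s\rangle g^{-1}$ with $s\in S$.

These sets have uniformly bounded diameter. Suppose first that $U\neq\emptyset$. The irreducible factors of $gA_Ug^{-1}$ are pairwise adjacent in $\CP(A)$. Each $P\in\Psi(x)$ contains a conjugate $r$ of a standard generator, and by (b) this element lies in one of the factors. Passing through $\langle r\rangle$, we see that $\Psi(x)$ has diameter at most $5$. Suppose now that $U=\emptyset$. If $m_{st}<\infty$, then $\langle s\rangle$ and $\langle t\rangle$ are at distance at most $2$. As the defining graph is connected, $\Psi(x)$ has diameter at most $2n$.

Let $x$ and $y$ be adjacent in $\hC$. If they are fixed by a common non-trivial element, then they are fixed by a common conjugate of a standard generator, so $\Psi(x)$ meets $\Psi(y)$. If they lie in a common cube, then as cosets they share an element $g$, and both $\Psi(x)$ and $\Psi(y)$ meet $\Psi(g)$. Since $P\in\Psi(\varphi(P))$, the distance between any two vertices $P$ and $Q$ of $\CP(A)$ is therefore finite, and bounded by an affine function of $d(\varphi(P),\varphi(Q))$.
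\end{proof}

Combining this with the results of Section~\ref{S:Main}, we obtain Morris-Wright's conjecture for our class of groups.

\begin{theorem}\label{T:FC}
The complex $\CP(A)$ is hyperbolic, and $A$ acts acylindrically on it. It embeds quasi-isometrically in a product of $n$ quasi-trees. It has infinite diameter if and only if $A$ is irreducible. \qed
\end{theorem}

\subsection{Elliptic and loxodromic elements}

We shall use three general facts about acylindrical actions on hyperbolic spaces~\cite{Bow08,Osin}. Every element is elliptic or loxodromic. The centralizer of a loxodromic element is virtually cyclic. A subgroup without loxodromic elements has bounded orbits.

We also recall that for $U$ spherical and non-empty, the square $\Delta_U^2$ of the Garside element is a non-trivial central element of $A_U$. If $|U|\geqslant2$ and $s\in U$, then $\langle s,\Delta_U^2\rangle\cong\Z^2$. By our hypothesis on the defining graph, every spherical subset is contained in a spherical subset with at least two elements.

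The action on $\CP(A)$ is cobounded, and the next statement says that it is the \emph{largest} acylindrical action of $A$, in the sense of~\cite{ABO}.

\begin{proposition}\label{P:Largest}
Let $A$ act acylindrically on a hyperbolic space $M$. Let $o\in M$, and let $P$ be a vertex of $\CP(A)$. Then there is a constant $K$ such that for all $g\in A$,
$$d_M(o,go)\leqslant K\,d_{\CP(A)}(P,gPg^{-1})+K.$$
\end{proposition}

\begin{proof}
Let $G\leqslant A$ contain $\Z^2$ and have a non-trivial central element $z$. Then $G$ has bounded orbits in $M$. Otherwise it would contain a loxodromic element, whose centralizer is virtually cyclic and contains $z$. So $z$ would be loxodromic, and $G$ would be virtually cyclic.

It follows that the centralizers $Z_A(s)$, for $s\in S$, and the groups $A_U$, for $U$ spherical, have bounded orbits. The set
$$E=\{e\in A\mid es'e^{-1}=s\text{ for some }s,s'\in S\}$$
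is a finite union of sets of the form $Z_A(s)e_0$, so $E\cdot o$ is bounded as well.

Suppose that $gA_U$ and $hA_{U'}$ are adjacent in $\hC$. If they lie in a common cube, then $g^{-1}h\in A_UA_{U'}$. Otherwise they are fixed by a common conjugate of a standard generator, and (b) gives $g^{-1}h\in A_UEA_{U'}$. In both cases $d_M(go,ho)$ is bounded by a constant. Hence $d_M(o,go)$ is at most a constant multiple of $d(1,g)$, and we conclude by Proposition~\ref{P:QI}.
\end{proof}

Finally we identify the analogues of pseudo-Anosov braids. An element of infinite order is \emph{Morse} if its powers form a Morse quasi-geodesic in the Cayley graph of $A$.

\begin{corollary}
For a non-trivial element $g\in A$, the following are equivalent:
\begin{itemize}
\item[(1)] $g$ acts loxodromically on $\CP(A)$;
\item[(2)] $g$ is loxodromic in some acylindrical action of $A$ on a hyperbolic space;
\item[(3)] $g$ is Morse;
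\item[(4)] no non-trivial power of $g$ lies in a subgroup isomorphic to $\Z^2$.
\end{itemize}
All other elements have bounded orbits in $\CP(A)$.
\end{corollary}

\begin{proof}
Theorem~\ref{T:FC} gives the last assertion and the implication (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is a theorem of Sisto~\cite{Sisto}. Non-trivial powers of a Morse element are Morse, and so have virtually cyclic centralizers; this gives (3)$\Rightarrow$(4).

It remains to show that (4) fails if $g$ has bounded orbits in $\CP(A)$. In that case $g$ has bounded orbits in $\hC$ and in every $\hT_s$. We distinguish two cases.

Suppose that $g$ is elliptic in every tree $T_s$. The combinatorial distance in $C$ is the sum of the distances in these trees, so $g$ has bounded orbits in $C$. It therefore fixes a point of $C$, and hence the largest vertex of the smallest cube containing that point. After conjugation, $g\in A_U$ with $U$ spherical and $|U|\geqslant2$. Either $\langle g,\Delta_U^2\rangle\cong\Z^2$, or a non-trivial power of $g$ is a power of $\Delta_U^2$. In both situations (4) fails.

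Suppose now that $g$ has an axis in some $T_s$. The axis contains no free segment, since by $(*)$ the translates of such a segment would force the orbits of $g$ in $\hT_s$ to be unbounded. So the pointwise stabilizers of an exhausting sequence of segments of the axis form a decreasing sequence of non-trivial parabolic subgroups. By (a), this sequence is eventually constant. Thus the pointwise stabilizer $P$ of the axis is a non-trivial parabolic subgroup. It is normalized by $g$, and $P\cap\langle g\rangle=1$.

After conjugation, $P=A_X$. By a theorem of Godelle~\cite{God}, the normalizer of $A_X$ in an Artin group of FC type is $A_X\cdot\{q\in A\mid qXq^{-1}=X\}$. Consequently, for some $k\geqslant1$ we have $g^k=pc$, where $p\in P$ and $c$ centralizes $P$. Let $z=p$ if $p\neq1$, and let $z$ be any non-trivial element of $P$ otherwise. Then $z$ commutes with $g^k$. Since $A$ is torsion-free and $P\cap\langle g\rangle=1$, the subgroup $\langle g^k,z\rangle$ is isomorphic to $\Z^2$.
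\end{proof}

\end{document}
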